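\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\dS}{\partial_{\cS}V}
\newcommand{\tri}{\hfill$\triangle$}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\gph}{gph}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\meas}{meas}

\begin{document}

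\title{Sharp conditions for densely checked Lyapunov inequalities\\ in constrained and hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Della Rossa, Goebel, Tanwani and Zaccarian proved that a Lyapunov function made of finitely many smooth pieces has to be tested only on a dense subset of the flow set, provided that the flow map is inner semicontinuous. We show that the finite index set can be replaced by a metric space if and only if that space is compact and no Lipschitz function maps it onto an interval. No continuity of the flow map is needed when density is measured in its graph. We also characterize, among all functions with locally bounded sampled gradients, those for which dense tests are valid. On convex and semialgebraic flow sets, every locally Lipschitz function with countably many smooth pieces qualifies. Stability theorems for hybrid systems follow.
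\end{abstract}

\section{Introduction}

Let $\cC\subset\R^n$ and $F:\cC\rightrightarrows\R^n$, and consider the constrained differential inclusion
\begin{equation}\label{eq:sys}
\dot x\in F(x),\qquad x\in\cC .
\end{equation}
Lyapunov functions for~\eqref{eq:sys} are often nonsmooth, because they are obtained by patching, or by taking maxima and minima. The classical way to certify that such a function $V$ decreases is to test its Clarke gradient at every point~\cite{CLSW}. For constrained systems, necessary and sufficient conditions based on generalized gradients are given in~\cite{MMS}, under assumptions relating $F$ to the boundary of $\cC$. It is much simpler to test the ordinary gradient on some set $\cS\subset\cC$ where it exists. Two situations are known to allow this:
\begin{itemize}[leftmargin=*]
\item $\cC$ is open, $V$ is locally Lipschitz, and $\cS$ has full measure; see~\cite{TP} and \cite[Proposition~1]{DGTZ}.
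\item $\cC$ is arbitrary, $\cS$ is merely dense, and $V$ is locally Lipschitz and locally generated by \emph{finitely many} $C^1$ functions. This is the main theorem of Della Rossa, Goebel, Tanwani and Zaccarian \cite[Theorem~1]{DGTZ}; see also~\cite{DGTZ19}.
\end{itemize}
In~\cite{DGTZ}, both results assume that $F$ is inner semicontinuous and locally bounded. Some structure on $V$ is needed in the second one, by \cite[Example~1]{DGTZ}. We determine how much.

Several results of nonsmooth analysis bear on this question. On open sets, Borwein and Moors~\cite{BM} study the functions whose Clarke gradient can be recovered from every dense set. Valadier's nonpathological functions~\cite{Val} obey a chain rule along curves and are used as Lyapunov functions in~\cite{BC,DTZ}. The same chain rule defines the conservative fields of Bolte and Pauwels~\cite{BP}. Continuous selections of finitely many $C^1$ functions are locally Lipschitz~\cite{Sch}, and Traor\'e~\cite{Tra} shows that the gradients of their pieces form a conservative field. Barbet, Dambrine and Daniilidis~\cite{BDD} prove Lipschitz continuity and a Sard theorem for selections over a compact countable index set.

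Our main result, Theorem~\ref{thm:main}, identifies the admissible index sets. Suppose that the pieces of $V$ depend in a Lipschitz way on an index ranging in a metric space $\cI$. Then dense tests are always valid if and only if \emph{$\cI$ is compact and cannot be mapped onto an interval by a Lipschitz function}. This covers every compact space of zero length, countable or not. The positive statement needs no Lipschitz assumption on $V$ and no boundedness of $F$. It also needs no continuity of $F$, if the tested pairs of points and velocities are dense in the graph of $F$.

We then abandon piecewise structure. Theorems~\ref{thm:sound} and~\ref{thm:strong} give necessary and sufficient conditions for the validity of a dense test on an arbitrary set $\cC$, for inner semicontinuous and for arbitrary dynamics respectively. Theorem~\ref{thm:sets} describes the flow sets on which more is true: on them, any dense test is valid for Lipschitz functions with countably many pieces, with no compactness requirement, and an almost everywhere test is valid for all Lipschitz functions. Every convex set and every semialgebraic set is of this kind.

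These results apply to the flows of a hybrid system~\cite{GST}
\begin{equation}\label{eq:hyb}
\mathcal H:\ \begin{cases}\dot x\in F(x),& x\in\cC,\\ x^+\in G(x),& x\in\cD,\end{cases}
\end{equation}
whose solutions may travel along the boundary of $\cC$. We obtain a stability theorem for~\eqref{eq:hyb}, and show that whenever the condition of Theorem~\ref{thm:sound} fails, the dense test certifies a system that has a periodic orbit.

Section~\ref{sec:prelim} introduces the two tests and a counterexample. Section~\ref{sec:main} contains the main result, and Section~\ref{sec:char} the two characterizations. Section~\ref{sec:count} deals with the geometry of $\cC$, and Section~\ref{sec:hyb} with hybrid systems.

\medskip
\textbf{Notation:} We write $|x|_\cA$ for the distance from $x$ to a nonempty closed set $\cA$, and $\mathbb B(x,\delta)$ for the open ball. The symbols $\inn$, $\co$, $\meas$ and $\gph$ stand for interior, convex hull, Lebesgue measure and graph. The class $\mathcal{PD}$ consists of the continuous functions $\R_{\ge0}\to\R_{\ge0}$ that vanish exactly at $0$, and $\mathcal K_\infty$ of those that are also strictly increasing and unbounded. A \emph{path} in a set $X$ is an absolutely continuous map $\phi:[a,b]\to X$. Its length is $\ell(\phi)$, and $\Delta_\phi W:=W(\phi(b))-W(\phi(a))$. For $p\in\R^n$ we put $V^p:=V-\inp p\cdot$. Continuity and Lipschitz continuity of functions on $\cC$ are always relative to $\cC$.

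\section{Dense and graph-dense conditions}\label{sec:prelim}

\subsection{Background}

We follow the conventions of~\cite{DGTZ}. The map $F$ is \emph{inner semicontinuous} if, whenever $x_k\to x$ in $\cC$ and $f\in F(x)$, there are $f_k\in F(x_k)$, for large $k$, with $f_k\to f$. An \emph{$F$-path} is a path in $\cC$ with $\dot\phi\in F(\phi)$ almost everywhere. A \emph{solution} of~\eqref{eq:sys} is a locally absolutely continuous map on some interval $[0,T)$ whose restrictions to compact subintervals of $(0,T)$ are $F$-paths.

A closed set $\cA$ is \emph{uniformly globally stable} (UGS) if there is $\alpha\in\mathcal K_\infty$ with $|\phi(t)|_\cA\le\alpha(|\phi(0)|_\cA)$ for all solutions and all times. It is \emph{uniformly globally asymptotically stable} (UGAS) if, in addition, for all $\eps,r>0$ there is $T'$ such that $|\phi(0)|_\cA\le r$ and $t\ge T'$ imply $|\phi(t)|_\cA\le\eps$.

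A \emph{rate} is a continuous function $\gamma:\cC\times\R^n\to\R$. Given a continuous $V:\cC\to\R$, the property to be certified is the following.
\begin{enumerate}[label=(D),leftmargin=1.2cm]
\item For every $F$-path $\phi$, the function $V\circ\phi$ is absolutely continuous and $(V\circ\phi)'\le\gamma(\phi,\dot\phi)$ almost everywhere.
\end{enumerate}
Suppose that, for some $\alpha_1,\alpha_2\in\mathcal K_\infty$,
\begin{equation}\label{eq:bounds}
\alpha_1(|x|_\cA)\le V(x)\le\alpha_2(|x|_\cA)
\end{equation}
on $\cC$. By the usual comparison argument, (D) with $\gamma(x,f)=-\rho(|x|_\cA)$ then gives UGAS if $\rho\in\mathcal{PD}$, and UGS if $\rho\equiv0$.

\subsection{Test sets and sampled gradients}

\begin{definition}[Test set]\label{def:test}
Let $V:\cC\to\R$ be continuous. A \emph{test set} for $V$ is a dense subset $\cS$ of $\cC$, together with a vector $\nabla V(y)$ for each $y\in\cS$, such that
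\[
V(z)=V(y)+\inp{\nabla V(y)}{z-y}+o(|z-y|)\quad\text{as }z\to y\text{ in }\cC,
\]
and such that each point of $\cC$ has a neighborhood $\cU$ with $\nabla V$ bounded on $\cS\cap\cU$. The \emph{sampled gradient} at $x\in\cC$ is
\[
\dS(x):=\co\Big\{\lim_{k\to\infty}\nabla V(y_k)\ \Big|\ y_k\in\cS,\ y_k\to x\Big\}.
\]
We refer to $(V,\cS)$ as a \emph{pair} on $\cC$.\tri
\end{definition}

Usually $V$ is defined near $\cC$ and $\nabla V(y)$ is its ordinary gradient. The boundedness requirement then holds automatically if $V$ is locally Lipschitz near $\cC$.

The set $\dS(x)$ is nonempty and compact, and it contains $\nabla V(x)$ if $x\in\cS$. Extracting convergent subsequences of gradients shows that, for all $p\in\R^n$,
\begin{equation}\label{eq:usc}
x\mapsto\max_{v\in\dS(x)}|v-p|\quad\text{is upper semicontinuous on }\cC .
\end{equation}

We consider two ways of checking the inequality
\begin{equation}\label{eq:ineq}
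\inp{\nabla V(y)}{f}\le\gamma(y,f).
\end{equation}
\begin{enumerate}[leftmargin=1.2cm]
\item[(T)] $F$ is inner semicontinuous, and~\eqref{eq:ineq} holds for all $y\in\cS$ and $f\in F(y)$.
\item[(GT)] The points $(y,f)\in\gph F$ with $y\in\cS$ that satisfy~\eqref{eq:ineq} are dense in $\gph F$.
\end{enumerate}

\begin{definition}[Soundness]
A pair $(V,\cS)$ is \emph{sound} if (T) implies (D) for every $F$ and every rate. It is \emph{strongly sound} if (GT) implies (D) for every $F$ and every rate.\tri
\end{definition}

The test used in~\cite{DGTZ} is (T). Since $\cS$ is dense, (T) implies (GT), so strongly sound pairs are sound. Test (GT) also accommodates discontinuous maps, such as switching among continuous vector fields on regions that are closures of open sets. It does not in general accommodate the additional sliding velocities of a Filippov regularization, and \cite[Example~2]{DGTZ} shows that these must be excluded.

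\begin{lemma}\label{lem:limit}
Let $f\in F(x)$. Under (T), $\inp vf\le\gamma(x,f)$ for every $v\in\dS(x)$. Under (GT), the same inequality holds for some $v\in\dS(x)$.
\end{lemma}

\begin{proof}
Under (T), let $y_k\to x$ in $\cS$ with $\nabla V(y_k)\to v$. Choose $f_k\in F(y_k)$ converging to $f$, pass to the limit in~\eqref{eq:ineq}, and then take convex combinations. Under (GT), choose $(y_k,f_k)\to(x,f)$ satisfying~\eqref{eq:ineq}, and let $v$ be a cluster point of $\nabla V(y_k)$.
\end{proof}

\subsection{Counterexample: an open dense test set}

The following variant of \cite[Example~1]{DGTZ} uses the classical device of a nowhere dense set of positive measure. It will provide the negative half of the main result.

\begin{example}\label{ex:cantor}
Let $q_1,q_2,\dots$ enumerate the positive rationals, and put
\[
K:=\R_{\ge0}\setminus\bigcup_{k\ge1}\big(q_k,(1+2^{-k-1})q_k\big),\qquad m(s):=\meas(K\cap[0,s]).
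\]
The set $K$ is closed and nowhere dense. Only the intervals with $q_k<s$ meet $[0,s]$, so $s/2\le m(s)\le s$. On $\cC=\R^n$ define
\[
V_\star(x):=4m(|x|^2)-|x|^2,\qquad \cS_\star:=\{x\mid |x|^2\notin K\}.
\]
Then $V_\star$ is locally Lipschitz and $|x|^2\le V_\star(x)\le3|x|^2$. The set $\cS_\star$ is open and dense, and $\nabla V_\star(y)=-2y$ on it. The unstable system $\dot x=x$ therefore satisfies (T) with the rate $-2|x|^2$.\tri
\end{example}

\section{Main result}\label{sec:main}

In this section $\cC\subset\R^n$ is arbitrary. We first allow any metric space as the index set in \cite[Definition~4]{DGTZ}.

\begin{definition}[Generated pairs]\label{def:gen}
Let $(\cI,d)$ be a nonempty metric space. A pair $(V,\cS)$ is \emph{generated by $\cI$ at $x\in\cC$} if there are an open neighborhood $\cU$ of $x$, a constant $L>0$ and functions $V_i\in C^1(\cU)$, $i\in\cI$, such that:
\begin{enumerate}[label=(G\arabic*),leftmargin=1.2cm]
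\item $|V_i(y)-V_j(y)|\le L\,d(i,j)$ for all $i,j\in\cI$ and $y\in\cU$;
\item $(i,y)\mapsto\nabla V_i(y)$ is continuous on $\cI\times\cU$;
\item for each $y\in\cS\cap\cU$ there is $i\in\cI$ with $V(y)=V_i(y)$ and $\nabla V(y)=\nabla V_i(y)$.
\end{enumerate}
The space $\cI$ is \emph{thin} if it is compact and no Lipschitz function maps it onto $[0,1]$.\tri
\end{definition}

When $\cI$ is compact, (G2) and (G3) already imply the boundedness required in Definition~\ref{def:test}.

Every compact space of zero one-dimensional Hausdorff measure is thin, since its Lipschitz images in $\R$ are null. This includes countable compact spaces and compact spaces of Hausdorff dimension less than one. No space of dimension greater than one is thin \cite[Theorem~1.1]{KMZ}. Some compact planar sets of positive length are thin, by an example of Vitushkin, Ivanov and Melnikov discussed in~\cite{KMZ}. The last two facts are not used in our proofs.

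\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $(V,\cS)$ is generated at each point of $\cC$ by a thin space, which may depend on the point, then it is strongly sound. In particular, let $F$ be any set-valued map, and let~\eqref{eq:bounds} and (GT) hold with the rate $-\rho(|x|_\cA)$. Then $\cA$ is UGAS for~\eqref{eq:sys} if $\rho\in\mathcal{PD}$, and UGS if $\rho\equiv0$.
\item If a metric space $\cI$ is not thin, then it generates the pair $(V_\star,\cS_\star)$ of Example~\ref{ex:cantor} at every point. Hence (a) fails for $\cI$, already for $\cC=\R^n$ and $\dot x=x$.
\end{enumerate}
\end{theorem}

Thinness enters through the following standard observation; compare \cite[Section~2]{KMZ}.

\begin{lemma}\label{lem:thin}
Let $\cI$ be thin, $B\subset\R$ and $c>0$. If a map $\iota:B\to\cI$ satisfies $|s-t|\le c\,d(\iota(s),\iota(t))$ for all $s,t\in B$, then $B$ is a null set.
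\end{lemma}

\begin{proof}
The map $\iota$ has a Lipschitz inverse, which extends to a Lipschitz function $g:\cI\to\R$ by McShane's theorem. The set $E:=g(\cI)$ is compact and contains $B$. The function $h(s):=\meas(E\cap(-\infty,s])$ is Lipschitz and is constant on each component of $\R\setminus E$. Hence $h\circ g$ maps $\cI$ onto $[0,\meas(E)]$, which forces $\meas(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:limit}, it is enough to prove the following chain rule.
\begin{enumerate}[label=(CR),leftmargin=1.2cm]
\item For every path $\phi$ in $\cC$, the function $V\circ\phi$ is absolutely continuous and, for almost every $t$, $(V\circ\phi)'(t)=\inp v{\dot\phi(t)}$ for all $v\in\dS(\phi(t))$.
\end{enumerate}
After subdividing $\phi:[a,b]\to\cC$, we may assume that it lies in one set $\cU$ from Definition~\ref{def:gen}. Put $u:=V\circ\phi$, $u_i:=V_i\circ\phi$ and $\cI(x):=\{i\in\cI\mid V_i(x)=V(x)\}$.

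\emph{Step 1: Active indices.} Let $x\in\cC\cap\cU$, let $y_k\to x$ with $y_k\in\cS\cap\cU$, and let $i_k$ be the index given by (G3) for $y_k$. Along a subsequence, $i_k\to i$. By (G1) and the continuity of $V$, we have $V(x)=\lim V_{i_k}(y_k)=V_i(x)$. By (G2), $\nabla V(y_k)\to\nabla V_i(x)$ along the same subsequence. Thus
\begin{equation}\label{eq:active}
\cI(x)\neq\emptyset,\qquad \dS(x)\subset\co\{\nabla V_i(x)\mid i\in\cI(x)\}.
\end{equation}

\emph{Step 2: Absolute continuity.} Let $M$ bound $|\nabla V_i(\phi(t))|$ on $\cI\times[a,b]$, and put $\lambda(t):=M\int_a^t|\dot\phi|$. Every function $u_i-\lambda$ is nonincreasing. We claim that the continuous function $w:=u-\lambda$ is nonincreasing too.

Suppose that $t_0<t_1$ and $w(t_0)<w(t_1)$. For $s\in B:=[w(t_0),w(t_1)]$, let $\tau(s)$ be the first time in $[t_0,t_1]$ at which $w=s$, and choose $\iota(s)\in\cI(\phi(\tau(s)))$. If $s<s'$, then $\tau(s)<\tau(s')$ by the intermediate value theorem. With $i=\iota(s)$ and $j=\iota(s')$ we obtain
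\[
s'-s=(u_j-\lambda)(\tau(s'))-(u_i-\lambda)(\tau(s))\le u_j(\tau(s'))-u_i(\tau(s'))\le L\,d(i,j).
\]
This contradicts Lemma~\ref{lem:thin} and proves the claim. The same argument applies to $-u-\lambda$. Hence $|u(t)-u(s)|\le|\lambda(t)-\lambda(s)|$, and $u$ is absolutely continuous.

\emph{Step 3: Active pieces are almost always tangent.} For $k\ge1$, let $B_k$ be the set of $t\in[a,b]$ for which some index $\iota(t)\in\cI(\phi(t))$ satisfies
\[
|u(s)-u_{\iota(t)}(s)|\ge|s-t|/k\qquad\text{for all }s\in[a,b]\text{ with }|s-t|\le1/k .
\]
If $s,t\in B_k$ and $|s-t|\le1/k$, then $u(s)=u_{\iota(s)}(s)$ gives
\[
|s-t|\le k\,|u_{\iota(s)}(s)-u_{\iota(t)}(s)|\le kL\,d(\iota(s),\iota(t)).
\]
By Lemma~\ref{lem:thin}, $B_k$ meets each interval of length $1/k$ in a null set. So $\bigcup_kB_k$ is null.

Let $t$ lie outside this union, with $u$ and $\phi$ differentiable at $t$, and let $i\in\cI(\phi(t))$. The function $u-u_i$ vanishes at $t$. If its derivative at $t$ were nonzero, $t$ would belong to some $B_k$. Hence $u'(t)=\inp{\nabla V_i(\phi(t))}{\dot\phi(t)}$ for every $i\in\cI(\phi(t))$, and (CR) follows from~\eqref{eq:active}.

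(b) Suppose first that $g:\cI\to[0,1]$ is Lipschitz and onto. On $\cU=\mathbb B(0,R)$, with $R>0$ arbitrary, take
\[
V_i(x):=4R^2g(i)-|x|^2 .
\]
Conditions (G1) and (G2) are clear. For (G3), choose $i$ with $R^2g(i)=m(|y|^2)$.

Suppose next that $\cI$ is not compact, and let $(i_k)$ be a sequence with no convergent subsequence. The function $g(i):=\inf_k\,(d(i,i_k)+1/k)$ is $1$-Lipschitz, is positive everywhere, and has infimum zero. On $\cU=\R^n$ take
\[
V_i(x):=4\int_0^1m\big(|x|^2+\sigma g(i)\big)\,d\sigma-|x|^2,\qquad\text{so that}\qquad
\nabla V_i(x)=\Big(8\,\frac{m(|x|^2+g(i))-m(|x|^2)}{g(i)}-2\Big)x .
\]
Then (G1) holds because $m$ is Lipschitz, and (G2) holds because $g>0$. For (G3), choose $i$ such that $[|y|^2,|y|^2+g(i)]$ does not meet $K$.
\end{proof}

\begin{remark}[The finite case]
Theorem~1 of~\cite{DGTZ} follows from part (a) with finite index sets. The test set there may vary from one neighborhood to another, which is harmless because (D) is local. Each piece $V_i$ there also has its own open domain. The proof in~\cite{DGTZ} evaluates $V_i$ at limits in $\cC$ of the test points that use the index $i$, so these limits must be understood to lie in that domain. With this understanding, shrinking the neighborhood gives Definition~\ref{def:gen}. Without it, $V_\star$ would qualify, with the single piece $V_\star|_{\cS_\star}$.\tri
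\end{remark}

\begin{remark}[Uncountable index sets]
Thin spaces generate more pairs than countable compact spaces do. Let $\cI$ be a Cantor set of zero length in the unit circle, let $V(x):=\max_{i\in\cI}\inp ix$ on $\R^2$, and let $\cS$ be its set of differentiability points. Every $i\in\cI$ is a limit of gradients at the origin. By the argument of Step~1, a countable compact index set would allow only countably many such limits.\tri
\end{remark}

\section{Characterizations and comparison with other classes of functions}\label{sec:Comparison}\label{sec:char}

Theorem~\ref{thm:main} is optimal among statements that restrict only the index set. We now decide soundness for an individual pair, with no piecewise structure. The set $\cC$ is still arbitrary.

\subsection{Sound pairs vs the mean value inequality}

For a path $\phi:[a,b]\to\cC$ and $p\in\R^n$, define
\[
r(\phi,p):=\max\{|v-p|\mid v\in\dS(\phi(t)),\ t\in[a,b]\}.
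\]
The maximum exists by~\eqref{eq:usc}.

\begin{theorem}\label{thm:sound}
For a pair $(V,\cS)$ on $\cC$, the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The pair is sound.
\item For every path $\phi$ in $\cC$ and every $p\in\R^n$,
\begin{equation}\label{eq:mvi}
|\Delta_\phi V^p|\le r(\phi,p)\,\ell(\phi).
\end{equation}
\item For every path $\phi$ in $\cC$, the function $V\circ\phi$ is absolutely continuous and, for almost every $t$, $(V\circ\phi)'(t)=\inp v{\dot\phi(t)}$ for some $v\in\dS(\phi(t))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We may assume $\ell(\phi)>0$. Let $r>r(\phi,p)$. By~\eqref{eq:usc}, the image of $\phi$ has an open neighborhood $\cU$ with $|\nabla V-p|\le r$ on $\cS\cap\cU$. Take a Lipschitz function $\chi:\R^n\to[0,1]$ equal to $1$ on the image of $\phi$ and to $0$ outside $\cU$. Then
\begin{equation}\label{eq:chi}
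\inp{\nabla V(y)-p}{f}\le r\qquad\text{whenever }y\in\cS\text{ and }|f|\le\chi(y).
\end{equation}
So $F(x):=\{f\mid|f|\le\chi(x)\}$ satisfies (T) with $\gamma(x,f)=\inp pf+r$. The arclength parametrization of $\phi$ and its reversal are $F$-paths. Hence $|\Delta_\phi V^p|\le r\ell(\phi)$, and we let $r$ decrease to $r(\phi,p)$.

(ii)$\Rightarrow$(iii). Applying~\eqref{eq:mvi} with $p=0$ on subintervals shows that $V\circ\phi$ is absolutely continuous. Let $t<b$ be a Lebesgue point of $\dot\phi$ at which $c:=(V\circ\phi)'(t)$ exists. Put $f:=\dot\phi(t)$ and $P:=\dS(\phi(t))$. Apply~\eqref{eq:mvi} on $[t,t+h]$, divide by $h$, and let $h\to0$. By~\eqref{eq:usc},
\[
|c-\inp pf|\le|f|\max_{v\in P}|v-p|\qquad\text{for all }p\in\R^n .
\]
If $f=0$, then $c=0$, as required. Otherwise take $p=\mp\lambda f/|f|$ with $\lambda\to\infty$. This gives
\[
\pm c+\lambda|f|\le\lambda|f|+\max_{v\in P}\big(\pm\inp vf\big)+O(1/\lambda).
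\]
Thus $c$ lies between the minimum and the maximum of $\inp\cdot f$ on the convex set $P$.

(iii)$\Rightarrow$(i). This follows from Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Strongly sound pairs vs nonpathological functions}

Dropping inner semicontinuity changes ``some'' into ``all'' in condition (iii). The sufficiency of such a chain rule is the familiar mechanism of~\cite{Val,BC,BP}. The point of the next theorem is its necessity.

\begin{theorem}\label{thm:strong}
A pair $(V,\cS)$ on $\cC$ is strongly sound if and only if it satisfies (CR).
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:limit}. For necessity, fix $p\in\R^n$ and set
\[
\mu(x,f):=\min_{v\in\dS(x)}\inp{v-p}{f},\qquad F(x):=\{f\mid\mu(x,f)<1\},\qquad\gamma(x,f):=\inp pf+1 .
\]
The number $\mu(x,f)$ is the least limit of $\inp{\nabla V(y_k)-p}{f}$ over sequences $y_k\to x$ in $\cS$. In particular, $\mu$ is lower semicontinuous. If $f\in F(x)$, there are $y_k\to x$ in $\cS$ with $\inp{\nabla V(y_k)-p}f<1$. The points $(y_k,f)$ belong to $\gph F$ and satisfy~\eqref{eq:ineq}. Hence (GT) holds.

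Let $\phi:[a,b]\to\cC$ be any path and let $\eps>0$. The function $\eta:=\max\{\mu(\phi,\dot\phi),0\}$ is measurable and bounded by a multiple of $|\dot\phi|$. The time change $\tau(t):=\int_a^t(\eta+\eps)$ is therefore absolutely continuous and increasing, with a Lipschitz inverse. So $\psi:=\phi\circ\tau^{-1}$ is a path, and $\dot\psi(\tau(t))=\dot\phi(t)/(\eta(t)+\eps)$ for almost every $t$. Since $\tau$ maps null sets to null sets and $\mu$ is positively homogeneous in $f$, the path $\psi$ is an $F$-path.

By (D), $V\circ\phi=(V\circ\psi)\circ\tau$ is absolutely continuous, and $\Delta_\phi V^p\le\int_a^b(\eta+\eps)$. This holds for all $\eps$ and on all subintervals. Therefore, almost everywhere,
\[
(V\circ\phi)'\le\inp p{\dot\phi}+\eta=\max\Big\{\min_{v\in\dS(\phi)}\inp v{\dot\phi},\ \inp p{\dot\phi}\Big\}.
\]
Taking the infimum over $p\in\mathbb Q^n$ gives $(V\circ\phi)'\le\min_{v\in\dS(\phi)}\inp v{\dot\phi}$ almost everywhere. The same inequality for the reversed path reads $(V\circ\phi)'\ge\max_{v\in\dS(\phi)}\inp v{\dot\phi}$. Together they give (CR).
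\end{proof}

A locally Lipschitz function on an open set $\cO$ is \emph{nonpathological}~\cite{Val}, or path differentiable~\cite{BP}, if (CR) holds on $\cO$ with the Clarke gradient $\partial V$ in place of $\dS$. Locally Lipschitz functions that are convex, concave, Clarke regular or semialgebraic have this property \cite[Proposition~2]{BP}.

\begin{corollary}\label{cor:np}
A locally Lipschitz function $V:\cO\to\R$ is nonpathological if and only if $(V|_\cC,\cS)$, with the ordinary gradients, is strongly sound for every $\cC\subset\cO$ and every dense set $\cS\subset\cC$ of differentiability points of $V$.
\end{corollary}

\begin{proof}
We always have $\dS\subset\partial V$, with equality when $\cC=\cO$ and $\cS$ contains all differentiability points. Apply Theorem~\ref{thm:strong}.
\end{proof}

\begin{remark}
Steps~2 and~3 in the proof of Theorem~\ref{thm:main} use (G3) only to ensure $\cI(x)\neq\emptyset$. Let $V$ be any continuous selection on $\R^n$ from a family with a thin index set that satisfies (G1) and (G2) on every ball. These steps show that $V$ is locally Lipschitz and that its active gradients form a conservative field. By \cite[Corollary~1]{BP}, the convex hull of a conservative field contains the Clarke gradient, so $V$ is nonpathological. This extends the chain rule of~\cite{Tra} from finite to thin families.\tri
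\end{remark}

\section{Countable piecewise structure}\label{sec:count}

Say that $V$ is \emph{countably piecewise $C^1$} on a set $X$ if there are countably many open sets $\cU_i$ and functions $V_i\in C^1(\cU_i)$ such that \emph{every} $x\in X$ satisfies $x\in\cU_i$ and $V(x)=V_i(x)$ for some $i$. No compactness or uniformity is required. Whether dense tests are valid for such functions depends on $\cC$.

\begin{example}\label{ex:discs}
Let $a_1,a_2,\dots$ enumerate $\mathbb Q\cap[0,1]$, and let $B_k\subset\R^2$ be the closed disc with center $(a_k,2^{-k})$ and radius $2^{-k-2}$. The set $\cC:=([0,1]\times\{0\})\cup\bigcup_kB_k$ is compact and is the closure of its interior. Put $V(x):=x_1$ on the segment and $V(x):=2a_k-x_1$ on $B_k$.

On $B_k$ we have $|V(x)-x_1|\le2^{-k-1}$, and $B_k$ is at distance at least $2^{-k-3}$ from the segment and from all later discs. So $V$ is Lipschitz on $\cC$. The system $\dot x=(1,0)$ satisfies (T) on $\cS=\inn\cC$ with the rate $-1$. Yet $V$ increases along the segment.\tri
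\end{example}

The obstruction is that the segment cannot be shadowed from the interior. To make this precise, and to include sets with empty interior, let $\cR$ be the \emph{regular part} of $\cC$: the set of points near which $\cC$ is an embedded $C^1$ submanifold, of any dimension. If $\inn\cC$ is dense in $\cC$, then $\cR=\inn\cC$.

A submanifold is locally a graph over its tangent space. Hence, for every $\eps>0$, each point of $\cR$ has arbitrarily small neighborhoods in $\cC$ of the form $h(B)$, where $B$ is an open ball in some $\R^k$ and $h$ is a $C^1$ map with
\[
|w-w'|\le|h(w)-h(w')|\le(1+\eps)|w-w'| .
\]
We call $h$ an \emph{$\eps$-chart}. A set has \emph{full measure in $\cR$} if its preimage under every chart has full measure.

\begin{definition}[Accessible sets]
A \emph{chain} from $x$ to $x'$ is a finite, possibly empty, list of paths $\psi_1,\dots,\psi_N$ in $\cR$. Its \emph{length} is $\sum_j\ell(\psi_j)$. If $\psi_j$ runs from $y_j$ to $z_j$, its \emph{gap} is $\sum_{j=0}^N|y_{j+1}-z_j|$, where $z_0:=x$ and $y_{N+1}:=x'$.

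The set $\cC$ is \emph{accessible} if $\cR$ is dense in $\cC$ and, for every path $\phi$ in $\cC$ and every $\eps>0$, the endpoints of $\phi$ are joined by a chain of length at most $\ell(\phi)+\eps$ and gap at most $\eps$.\tri
\end{definition}

\begin{theorem}\label{thm:sets}
If $\cR$ is dense in $\cC$, the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\cC$ is accessible.
\item Every pair $(V,\cS)$ with $V$ locally Lipschitz on $\cC$ and $\cS$ of full measure in $\cR$ is sound.
\item Every pair $(V,\cS)$ with $V$ locally Lipschitz on $\cC$ and countably piecewise $C^1$ on $\cR$ is sound.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a category argument of the kind that is classical in the theory of the Denjoy integral.

\begin{lemma}\label{lem:baire}
Let $u$ be Lipschitz and countably piecewise $C^1$ on an open ball $B\subset\R^k$. If $\nabla u$ exists and $|\nabla u|\le r$ on a dense subset of $B$, then $u$ is $r$-Lipschitz.
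\end{lemma}

\begin{proof}
Let $X_i$ be the set where the $i$-th piece $u_i$ is defined and equals $u$. Each $X_i$ is a countable union of compact sets. By Baire's theorem,
\begin{equation}\label{eq:baire}
\text{every nonempty locally compact }Z\subset B\text{ has a nonempty relatively open part inside one }X_i .
\end{equation}
Applied to open sets, this gives a dense open set $O\subset B$ on which $u$ is $C^1$. By continuity, $|\nabla u|\le r$ on $O$.

Fix a direction. By the Kuratowski--Ulam theorem \cite[Chapter~15]{Oxt}, the nowhere dense set $B\setminus O$ has nowhere dense sections along a dense family of lines in that direction. Restrict $u$ and the $u_i$ to the chord of $B$ cut by such a line, parametrized by arclength. Let $Z$ be the set of points of the chord that have no neighborhood in the chord on which $u$ is $r$-Lipschitz. Then $Z$ is closed and nowhere dense in the chord. Moreover, $u$ is $r$-Lipschitz on the closure of each interval complementary to $Z$. In particular, $Z$ has no isolated points.

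Suppose that $Z\ne\emptyset$. By~\eqref{eq:baire}, there are an open subinterval $J$ of the chord and an index $i$ with $\emptyset\ne Z\cap J\subset X_i$. Let $t\in Z\cap J$. Between any two points of $Z$ lies a complementary interval, so there are complementary intervals $(a_l,b_l)$ whose endpoints lie in $Z\cap J$ and converge to $t$. We have
\[
|u_i(b_l)-u_i(a_l)|=|u(b_l)-u(a_l)|\le r(b_l-a_l).
\]
As $u_i$ is $C^1$ near $t$, it follows that $|u_i'(t)|\le r$. Since $t$ is not isolated in $Z$, we have $u'(t)=u_i'(t)$ whenever $u'(t)$ exists. Thus $|u'|\le r$ almost everywhere on $J$, so $u$ is $r$-Lipschitz on $J$. This contradicts $Z\cap J\neq\emptyset$.

Hence $u$ is $r$-Lipschitz on a dense family of chords in each direction, and by continuity on all chords.
\end{proof}

Call a function $W:\R^n\to\R$ \emph{short} if it is Lipschitz, with any constant, and $|\Delta_\psi W|\le\ell(\psi)$ for all paths $\psi$ in $\cR$.

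\begin{lemma}\label{lem:short}
Suppose that $\cR$ is dense in $\cC$, and that $|\Delta_\phi W|\le\ell(\phi)$ for every short $W$ and every path $\phi$ in $\cC$. Then $\cC$ is accessible.
\end{lemma}

\begin{proof}
Given $\phi:[a,b]\to\cC$ and $\eps>0$, let $M:=(\ell(\phi)+\eps)/\eps$. Let $W(z)$ be the infimum of $\text{length}+M\cdot\text{gap}$ over all chains from $\phi(a)$ to $z$. Moving the final point of a chain shows that $W$ is $M$-Lipschitz, and appending a path shows that $W$ is short. Since $W(\phi(a))=0$, we get $W(\phi(b))\le\ell(\phi)$. A chain that comes within $\eps$ of this infimum has the required length and gap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
\emph{(i) implies (ii) and (iii).} We verify~\eqref{eq:mvi}. Fix $\phi$, $p$ and $r>r(\phi,p)$. By compactness and~\eqref{eq:usc}, there are $\delta,L>0$ such that, for every $x$ on $\phi$, the function $V^p$ is $L$-Lipschitz on $\cC\cap\mathbb B(x,3\delta)$ and $|\nabla V-p|\le r$ on $\cS\cap\mathbb B(x,3\delta)$. By subdivision, it suffices to prove $|\Delta_\phi V^p|\le r\ell(\phi)$ when $\ell(\phi)\le\delta$. Put $\cU:=\mathbb B(\phi(a),3\delta)$.

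Let $h:B\to\cR\cap\cU$ be an $\eps$-chart. The Lipschitz function $u:=V^p\circ h$ is differentiable on the dense set $h^{-1}(\cS)$, with $|\nabla u|\le(1+\eps)r$ there. In case (ii) this set has full measure, and in case (iii) Lemma~\ref{lem:baire} applies. In both cases $u$ is $(1+\eps)r$-Lipschitz, and then so is $V^p$ on $h(B)$. Since $\eps$ is arbitrary, $|\Delta_\psi V^p|\le r\ell(\psi)$ for every path $\psi$ in $\cR\cap\cU$.

Now take $\eps<\delta$ and a chain for $\phi$ given by accessibility. Its length and gap add up to less than $3\delta$, so it stays in $\cU$. Therefore $|\Delta_\phi V^p|\le r(\ell(\phi)+\eps)+L\eps$. Let $\eps\to0$ and apply Theorem~\ref{thm:sound}.

\emph{Each of (ii) and (iii) implies (i).} Let $W$ be short and $M$-Lipschitz, and let $0<\eps<1$. We smooth $W$ on $\cR$ by the standard partition of unity construction. On the image of an $\eps$-chart, $W$ is $(1+\eps)$-Lipschitz. So $\cR$ is covered by countably many open sets $\cU_k\subset\R^n$ such that $\cC\cap\cU_k\subset\cR$ and $W$ is $(1+\eps)$-Lipschitz on $\cC\cap\cU_k$. Allowing repetitions among the $\cU_k$, take a locally finite smooth partition of unity $(\theta_k)$ on $\bigcup_k\cU_k$, with $\theta_k$ compactly supported in $\cU_k$.

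Let $L_k$ be the Lipschitz constant of $\theta_k$, and choose $\eps_k>0$ with $\sum_k(1+L_k)\eps_k\le\eps$. Extension and mollification give smooth $(1+\eps)$-Lipschitz functions $W_k$ on $\R^n$ such that $g_k:=W_k-W$ satisfies $|g_k|\le\eps_k$ on $\cC\cap\cU_k$. On $\cC$ define
\[
V:=W+\sum_k\theta_kg_k .
\]
Then $|V-W|\le\eps$. If $x,y\in\cC$ and $y\in\cU_k$, then
\[
|\theta_k(x)g_k(x)-\theta_k(y)g_k(y)|\le\big((M+2)\theta_k(x)+L_k\eps_k\big)|x-y| .
\]
The symmetric bound holds if $x\in\cU_k$, and the difference is zero if neither point is in $\cU_k$. Summing over $k$ shows that $V$ is Lipschitz on $\cC$.

On $\cR$, the function $V$ coincides with the smooth function $\sum_k\theta_kW_k$. Since $\sum_k\nabla\theta_k=0$, the gradient of the latter is $\sum_k\theta_k\nabla W_k+\sum_kg_k\nabla\theta_k$, which has norm at most $1+2\eps$ on $\cR$. With these gradients, the pair $(V,\cR)$ falls under both (ii) and (iii), so it is sound. By~\eqref{eq:mvi} with $p=0$, every path $\phi$ in $\cC$ satisfies $|\Delta_\phi W|\le(1+2\eps)\ell(\phi)+2\eps$. Let $\eps\to0$ and apply Lemma~\ref{lem:short}.
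\end{proof}

Open sets and $C^1$ submanifolds are trivially accessible. So are the other flow sets commonly met in applications. The semialgebraic case below is in the spirit of Whitney's wing lemma.

\begin{proposition}\label{prop:access}
The set $\cC$ is accessible in each of the following cases:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\cC$ is convex;
\item for each $x\in\cC$ there are a neighborhood $\cU$ of $x$ and a vector $e$ with $y+se\in\inn\cC$ for all $y\in\cC\cap\cU$ and $s\in(0,1)$;
\item $\cC$ is semialgebraic.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), replace a path $\phi$ by $(1-s)\phi+sz$, where $z$ is in the relative interior of $\cC$ and $s>0$ is small. For (b), subdivide the path and translate each part by a small multiple of the corresponding vector $e$. The same perturbations, applied to points, show that $\cR$ is dense.

For (c) we use $C^1$ cell decomposition and semialgebraic choice~\cite{vdD}. Partition $\cC$ into finitely many semialgebraic $C^1$ submanifolds $X_j$, and let $\Omega$ be the union of their interiors relative to $\cC$. Then $\Omega$ is semialgebraic and $\Omega\subset\cR$. Each $X_j$ is locally closed, so $X_j\setminus\Omega$ is nowhere dense in $\cC$. Hence $\Omega$ is dense. Let $W$ be short and $M$-Lipschitz.

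First let $\alpha:[0,1]\to\cC$ be a semialgebraic $C^1$ path. By semialgebraic choice, there is a semialgebraic map $w:[0,1]\times(0,1)\to\R^n$ with
\[
|w(t,s)|<s,\qquad\alpha(t)+w(t,s)\in\Omega .
\]
By cell decomposition, there is $N$ such that, for every small $s$, the interval $[0,1]$ splits into at most $N$ open intervals and their endpoints, with $w(\cdot,s)$ of class $C^1$ and componentwise monotone on each open interval. On a compact part $[t',t'']$ of such an interval, $\alpha+w(\cdot,s)$ is a path in $\cR$ of length at most $\ell(\alpha|_{[t',t'']})+2ns$. Therefore
\[
|W(\alpha(t''))-W(\alpha(t'))|\le\ell(\alpha|_{[t',t'']})+2(n+M)s .
\]
By continuity this extends to the endpoints of the interval. Summing over the intervals and letting $s\to0$ gives $|\Delta_\alpha W|\le\ell(\alpha)$.

Each manifold $X_j$ has semialgebraic $\eps$-charts, namely the local inverses of the projections onto its tangent spaces. Apply the last inequality to the images of segments under these charts. It shows that, for every $\eps>0$, each point of $X_j$ has a neighborhood in $X_j$ on which $W$ is $(1+\eps)$-Lipschitz.

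Finally, let $\phi$ be any path in $\cC$. All but countably many times $t$ are non-isolated points of one of the sets $\phi^{-1}(X_j)$. If $\phi$ and $W\circ\phi$ are differentiable at such a $t$, then difference quotients along that set give $|(W\circ\phi)'(t)|\le|\dot\phi(t)|$. Thus $|\Delta_\phi W|\le\ell(\phi)$, and Lemma~\ref{lem:short} applies.
\end{proof}

\begin{example}[Sound but not strongly sound]
Let $K$ be as in Example~\ref{ex:cantor}, let $V(x):=|x|_K$ on $\cC=\R$, and let $\cS$ be the set of differentiability points of $V$. The function $V$ has countably many affine pieces, so the pair is sound by Theorem~\ref{thm:sets}. At almost every point of $K$ we have $V'=0$, while $\dS$ contains $1$ or $-1$. So (CR) fails along $\phi(t)=t$. Theorems~\ref{thm:sound} and~\ref{thm:sets} therefore reach beyond nonpathological functions.\tri
\end{example}

\section{Application to hybrid dynamical systems}\label{sec:hyb}

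Solutions and stability for~\eqref{eq:hyb} are those of~\cite{GST}. As in~\cite{DGTZ}, maximal solutions need not be complete, and we omit the prefix ``pre''.

\subsection{Stability conditions and their sharpness}

\begin{theorem}\label{thm:hyb}
Let $\cA$ be closed and $\rho\in\mathcal{PD}$. Let $V$ satisfy~\eqref{eq:bounds} on $\overline\cC\cup\cD\cup G(\cD)$ and be continuous on $\overline\cC$, and let $\cS$ be a test set for $V|_\cC$. Suppose that
\begin{equation}\label{eq:jump}
V(g)-V(x)\le-\rho(|x|_\cA)\qquad\text{for all }x\in\cD,\ g\in G(x),
\end{equation}
and that one of the following holds with the rate $-\rho(|x|_\cA)$:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $(V,\cS)$ is sound and (T) is satisfied;
\item $(V,\cS)$ is strongly sound and (GT) is satisfied.
\end{enumerate}
Then $\cA$ is UGAS for~\eqref{eq:hyb}. If instead $\rho\equiv0$, then $\cA$ is UGS.
\end{theorem}

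\begin{proof}
Let $\phi$ be a solution. On compact subintervals of the interior of a flow interval it is an $F$-path, so (D) applies. By continuity of $V$ on $\overline\cC$, the resulting integral inequality extends to the endpoints. Together with~\eqref{eq:jump}, this shows that $V(\phi(0,0))-V(\phi(t,j))$ is at least the integral of $\rho(|\phi|_\cA)$ over the flows plus its sum over the jumps. The proof of \cite[Theorem~3.18]{GST} derives the conclusion from this estimate and~\eqref{eq:bounds}.
\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:np} supply pairs for (b) on any flow set. For (a), Theorem~\ref{thm:sets} and Proposition~\ref{prop:access} give the following. It applies in particular to the quadratic cones used as flow sets in \cite[Corollary~1]{DGTZ}.

\begin{corollary}
In Theorem~\ref{thm:hyb}(a), soundness holds if $\cC$ is convex or semialgebraic, $V$ is locally Lipschitz on $\cC$, and either $\cS$ has full measure in $\cR$ or $V$ is countably piecewise $C^1$ on $\cR$.
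\end{corollary}

Our definition of soundness involves all rates, whereas stability uses only rates of the form $-\rho(|x|_\cA)$. The distinction disappears once a scalar state is appended.

\begin{proposition}\label{prop:periodic}
Let $V$ be continuous and satisfy~\eqref{eq:bounds} on $\overline\cC$, and suppose that the pair $(V|_\cC,\cS)$ is not sound. Then there is a hybrid system with flow set $\cC\times\R_{\ge0}$ and a Lipschitz flow map with compact convex values, such that:
\begin{itemize}[leftmargin=*]
\item the function $\hat V(x,z):=V(x)+z$, the test set $\cS\times\R_{\ge0}$ and the set $\cA\times\{0\}$ satisfy all hypotheses of Theorem~\ref{thm:hyb}(a) other than soundness;
\item the system has a periodic solution that stays away from $\cA\times\{0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:sound}, after reparametrizing and possibly reversing a path, there are a unit speed path $\phi:[0,T]\to\cC$, a vector $p$ and numbers $r'>r>r(\phi,p)$ with $\delta:=\Delta_\phi V^p-r'T>0$. Take $\chi$ as in~\eqref{eq:chi} and put
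\[
\hat F(x,z):=\{(f,\,-\inp pf-r')\mid|f|\le\chi(x)\}.
\]
By~\eqref{eq:chi}, the gradients $(\nabla V(y),1)$ satisfy (T) with the rate $r-r'<0$.

Let $z(t):=z_0-\inp p{\phi(t)-\phi(0)}-r't$, with $z_0$ so large that $z\ge1$ on $[0,T]$. Then $(\phi,z)$ is an $\hat F$-path, and $\hat V$ increases by $\delta$ between its endpoints. Let the jump set consist of its final point, and let the jump map send this point to its initial point. The flow and jump inequalities hold with $\rho(s):=\min\{s,r'-r,\delta\}$. Repeating the flow and the jump gives a periodic solution with $z\ge1$.
\end{proof}

\subsection{A reset loop with discontinuous dynamics}

\begin{example}
We modify the Clegg integrator loop of \cite[Example~4]{DGTZ} by adding leakage and a discontinuous gain. Let $q:\R\to\R$ be continuous almost everywhere, with $q(0)=0$ and $c_1s^2\le sq(s)\le c_2s^2$ for some $c_1,c_2>0$. It need not be monotone, and its jumps may be dense. For $\eps>0$ take
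\[
\cC:=\{x\in\R^2\mid x_1x_2\le\eps x_1^2\},\qquad\cD:=\{x\in\R^2\mid x_1x_2\ge\eps x_1^2\},\qquad G(x):=(x_1,0).
\]
Let $\cS$ be the set of $y\in\cC$ such that $q$ is continuous at $y_1$. Let $\gph F$ be the closure of the graph of $f(y):=(y_2,\,-q(y_1)-y_2)$ over $\cS$. Consider
\[
V(x):=\tfrac12x_2^2+\tfrac12(x_1+x_2)^2+2\int_0^{x_1}q(s)\,ds,
\]
which has positive definite quadratic lower and upper bounds. Direct computation gives
\[
\begin{aligned}
\inp{\nabla V(y)}{f(y)}&=-y_2^2-y_1q(y_1)\le-y_2^2-c_1y_1^2&&\text{on }\cS,\\
V(G(x))-V(x)&=-x_2^2-x_1x_2\le-x_2^2-\eps x_1^2&&\text{on }\cD .
\end{aligned}
\]
So (GT) and~\eqref{eq:jump} hold with $\rho(s)=\min\{1,c_1,\eps\}s^2$.

It remains to check (CR). On $\cS$ we have $\dS=\{\nabla V\}$. At any $x\in\cC$, all elements of $\dS(x)$ have second component $x_1+2x_2$. Along a path $\phi$, we have $\dot\phi_1(t)=0$ at almost every $t$ for which $\phi_1(t)$ lies in the null set of discontinuities of $q$. At almost every such $t$, both sides of the identity in (CR) equal $(\phi_1+2\phi_2)\dot\phi_2$. Hence (CR) holds, and the origin is UGAS by Theorems~\ref{thm:strong} and~\ref{thm:hyb}. When the jumps of $q$ are dense, $F$ is not inner semicontinuous and $V$ is not $C^1$ on any open set, so both main hypotheses of \cite[Theorem~3]{DGTZ} fail.\tri
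\end{example}

\section{Conclusions}

The finite index set in the dense Lyapunov test of~\cite{DGTZ} can be replaced by any thin metric space and by no other. For an individual function with locally bounded sampled gradients, the test is valid for inner semicontinuous dynamics exactly when a mean value inequality holds. Its graph-dense version is valid for arbitrary dynamics exactly when the chain rule holds for every sampled gradient. Among flow sets with a dense regular part, accessibility is the exact condition under which one may use countably many pieces on that part, or an almost everywhere test for all Lipschitz functions. Functions with unbounded sampled gradients lie outside these characterizations.

\end{document}
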